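\documentclass[a4paper]{amsart}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}
\usepackage{amssymb,cmap}

\newtheorem*{thma}{Main Theorem}
\newtheorem*{ucor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\chr}{Chr}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\tw}{Tw}

\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\res{\mathbin\upharpoonright}
\newcommand*\axiomfont[1]{\textsf{\textup{#1}}}
\newcommand\zfc{\axiomfont{ZFC}}
\newcommand\gch{\axiomfont{GCH}}
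\renewcommand\mid{\mathrel{|}\allowbreak}

\title{Chromatic gaps at successors of regular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that $\gch$ is consistent with the existence, for every regular cardinal $\lambda$,
of a graph of chromatic number $\lambda^+$ in which every subgraph of smaller chromatic number is countably chromatic.
No large cardinals are needed, and the regularity of $\lambda$ cannot be waived.
The case $\lambda=\aleph_1$ settles the $\gch$ form of a question of Galvin.
\end{abstract}

\maketitle
\section*{Introduction}

In \cite{Galvin}, Galvin asked whether a graph of chromatic number $\aleph_2$ must have a subgraph of chromatic number $\aleph_1$.
More generally, let $S(G)$ denote the set of uncountable cardinals that are the chromatic number of some (not necessarily induced) subgraph of $G$.
What can $S(G)$ look like?
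Komj\'ath \cite{Kom88} forced a graph with $S(G)=\{\aleph_2\}$ in a model of $2^{\aleph_0}=\aleph_3$,
and later studied $S(G)$ and its analogue for induced subgraphs in \cite{Kom02}.
In the other direction, Shelah \cite{Sh90} proved that if $\mathrm V=\mathrm L$,
then every graph of size and chromatic number $\aleph_2$ has a subgraph of chromatic number $\aleph_1$.
Whether $\gch$ suffices for a positive answer to Galvin's question is recorded as Problem~739 in \cite{Bloom}.
The incompactness theorems of \cite{Baum,Sh90,Rin15,LHR} are compatible with $\gch$,
but they constrain only the subgraphs of smaller \emph{size}.

We show that under $\gch$ the widest possible gap may occur at $\aleph_2$, and indeed at all successors of regular cardinals at once:

\begin{thma}
If $\zfc$ is consistent, then so is $\zfc+\gch$ together with the following assertion.

For every infinite regular cardinal $\lambda$, there is a graph $G$ of size $\lambda^+$ such that $S(G)=\{\lambda^+\}$.
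\end{thma}

By taking disjoint unions, we can then prescribe $S(G)$:

\begin{ucor} In any model of the assertion of the Main Theorem:
\begin{enumerate}
\item There is a graph of size and chromatic number $\aleph_2$ with no subgraph of chromatic number $\aleph_1$.
\item For every set $X$ of successors of infinite regular cardinals, there is a graph $G$ with $S(G)=\{\sup(Y)\mid \emptyset\neq Y\s X\}$.
In particular, every subset of $\{\aleph_n\mid 0<n<\omega\}$ has the form $S(G)\cap\aleph_\omega$.
\end{enumerate}
\end{ucor}

The restriction to regular $\lambda$ is necessary.
By Proposition~\ref{singular}, $\gch$ implies that neither a singular cardinal nor its successor can be the only element of $S(G)$.
Our model has no inaccessible cardinals, so there $\{\kappa\}$ has the form $S(G)$ \emph{if and only if} $\kappa$ is the successor of an infinite regular cardinal.

The strategy bears some resemblance to Rinot's proof of \cite[Theorem~2.5]{Rin19}, which concerns Souslin trees.
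There, an ordinal makes fewer than $\lambda$ demands on the points of its clubs, but the demands become known too late to be built in.
The remedy is to lay out $\lambda$ variants in advance, so that every small set of demands is met by one of them,
and then to confront the counterexamples to all the variants together.
Our argument runs inside a forcing iteration.
A vertex $\delta$ is given up to $\lambda$ lower neighbors, each imitating a guess about fewer than $\lambda$ of the colors that $\delta$ will receive,
and the correct neighbor is selected after these colors have been decided (Lemma~\ref{edge}).
That small sets of demands suffice is shown by comparing counterexamples (Lemma~\ref{good}), using a new principle $\tw(\lambda)$.

Several ingredients are borrowed.
Our graphs are a variation on the $C$-sequence graphs of \cite{Rin15},
and Lemmas \ref{trace}, \ref{extension} and \ref{rich} follow arguments of Lambie-Hanson and Rinot \cite[\S2--3]{LHR}.
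Trees of conditions go back to Shelah \cite{Sh77}, and the use of a diamond sequence to steer an iteration is as in Ros{\l}anowski and Shelah \cite{RS}.
The poset of Definition~\ref{defK} is modeled on the usual forcing for a Kurepa family.

\subsection*{Notation and conventions}
The letter $\lambda$ denotes a regular uncountable cardinal, and $\kappa:=\lambda^+$.
For a set of ordinals $C$, $\acc(C)$ is the set of nonzero $\alpha\in C$ with $\sup(C\cap\alpha)=\alpha$, and $\nacc(C)$ is the rest of $C$.
Limit ordinals are nonzero.
An edge is \emph{monochromatic} for a coloring of the vertices if its endpoints get the same color,
and a coloring with no such edge is \emph{proper}. The chromatic number of $G$ is denoted by $\chr(G)$.

In a forcing notion, $q\le p$ means that $q$ is stronger.
A poset is \emph{$\theta$-closed} if descending sequences of length less than $\theta$ have lower bounds.
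It is \emph{$\theta$-strategically closed} if, in the game of building a descending sequence,
the player who moves at even and limit stages has a strategy for getting through all stages below $\theta$.
For standard facts about iterations, see \cite{Cum}.

\section{Chromatic numbers and coherent sequences}

We begin with the limitation mentioned in the Introduction.

\begin{prop}\label{singular} Assume $\gch$. If $\nu$ is a singular cardinal and $S(G)$ meets $\{\nu,\nu^+\}$, then $S(G)\cap\nu$ is cofinal in $\nu$.
\end{prop}
\begin{proof} By passing to a subgraph, assume that $\chr(G)\in\{\nu,\nu^+\}$, and fix a proper coloring $c$ with values in ${}^\nu2$.
Let $\langle\nu_i\mid i<\cf(\nu)\rangle$ be cofinal in $\nu$,
and let $G_i$ consist of the edges $\{x,y\}$ of $G$ with $c(x)\res\nu_i\neq c(y)\res\nu_i$. Then $\chr(G_i)\le 2^{|\nu_i|}<\nu$.
If $S(G)\cap\nu$ were bounded by an infinite cardinal $\mu<\nu$, then each $G_i$ would have a proper coloring with $\mu$ colors.
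As $G=\bigcup_{i<\cf(\nu)}G_i$, the product of these colorings would give $\chr(G)\le\mu^{\cf(\nu)}<\nu$.
\end{proof}

All the graphs that we force will come from the following objects.

\begin{defn}\label{frame} Consider a sequence of pairs $(C_\beta,N_\beta)$, indexed by an ordinal.
Say that $\alpha$ is \emph{clear of} $\epsilon$ if $\epsilon<\alpha$ and $N_\alpha\cap(\epsilon+1)=\emptyset$.
The sequence is a \emph{frame} if, for every index $\beta$:
\begin{enumerate}
\item if $\beta$ is a limit ordinal, then $C_\beta$ is a club in $\beta$ and $N_\beta\s\nacc(C_\beta)$; otherwise, $C_\beta=N_\beta=\emptyset$;
\item if $\bar\beta\in\acc(C_\beta)$, then $C_{\bar\beta}=C_\beta\cap\bar\beta$ and $N_{\bar\beta}=N_\beta\cap\bar\beta$;
\item every $\alpha\in N_\beta$ is clear of every $\epsilon\in C_\beta\cap\alpha$.
\end{enumerate}
A frame indexed by $\gamma+1$ has \emph{height} $\gamma$.
The \emph{graph} of a frame has the indices as its vertices, and the pairs $\{\alpha,\beta\}$ with $\alpha\in N_\beta$ as its edges.
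\end{defn}

\begin{defn} For $n<\omega$, we refer to $\{n\}\times\omega$ as \emph{column} $n$.
Given a frame of height at least $\eta$, a coloring $d:\eta+1\rightarrow\omega\times\omega$ is \emph{tame}
if $d[N_\beta]$ meets only finitely many columns for every $\beta\le\eta$.
A \emph{clean extension} of $d$ is a tame coloring that extends $d$ and has the same monochromatic edges as $d$.
\end{defn}

In the next two lemmas, we are given a frame of height $\gamma$, an ordinal $\eta\le\gamma$, and a tame coloring $d$ of $\eta+1$.

\begin{lemma}\label{trace} For every $\beta\le\gamma$, $d[N_\beta\cap(\eta+1)]$ meets only finitely many columns.
\end{lemma}
\begin{proof} We may assume that $\beta>\eta$ and that $C_\beta\cap(\eta+1)$ is infinite.
Then $\acc(C_\beta)\cap(\eta+1)$ has a largest element $\bar\beta$, and $N_\beta\cap(\eta+1)$ is the union of $N_{\bar\beta}$ and a finite set.
\end{proof}

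\begin{lemma}\label{extension}\
\begin{enumerate}
\item For every infinite $W\s\omega$, $d$ has a clean extension to $\gamma+1$ that maps $(\eta,\gamma]$ into $W\times\omega$.
\item If $x\le\gamma$ is clear of $\eta$, then $d$ has a clean extension to $\gamma+1$ that takes any prescribed value at $x$.
\end{enumerate}
\end{lemma}
\begin{proof} (1) We argue by induction on $\gamma$, for all $\eta$, $d$ and $W$ at once.
The case $\gamma=\eta$ is trivial, and the successor case is immediate, since then $N_\gamma=\emptyset$.
Suppose that $\gamma>\eta$ is a limit ordinal. Fix $n\in W$, and let $\langle\gamma_i\mid i\le\rho\rangle$ be the increasing enumeration of $\{\eta\}\cup(C_\gamma\setminus\eta)\cup\{\gamma\}$.
Starting with $d_0:=d$, we define an increasing sequence of clean extensions $d_i$ of $d$ to $\gamma_i+1$, with new values in $W\times\omega$.

$\br$ Given $d_i$, use the induction hypothesis to extend it cleanly to $\gamma_{i+1}+1$, with new values in $(W\setminus\{n\})\times\omega$.
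If $i>0$ and $\gamma_{i+1}\in N_\gamma$, then change the color of $\gamma_{i+1}$ to $(n,0)$.
In this case $\gamma_{i+1}$ is clear of $\gamma_i$, so no monochromatic edge is created. Tameness is unaffected, since $\gamma_{i+1}$ is the top vertex.

$\br$ If $i\le\rho$ is a limit ordinal, then $N_{\gamma_i}=N_\gamma\cap\gamma_i$.
Every element of this set above $\gamma_1$ has been colored $(n,0)$. So, by Lemma~\ref{trace},
$\bigcup_{l<i}d_l$ maps $N_{\gamma_i}$ into finitely many columns. Give $\gamma_i$ a color in $W\times\omega$ outside these columns.

Then $d_\rho$ is as required.

(2) Use Clause~(1) to extend $d$ to $x+1$, avoiding the column of the prescribed value.
Recolor $x$ with that value, and use Clause~(1) again.
\end{proof}

Taking $\eta=0$, we see that every frame of height $\gamma$ has a tame proper coloring of $\gamma+1$. In particular, its graph is countably chromatic.

At limit stages, we shall always continue a frame in the following way.

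\begin{defn}\label{seal} Let $\rho$ be a limit ordinal, and let $\langle F_j\mid j<\rho\rangle$ be an end-extending sequence of frames with strictly increasing heights $\gamma_j$.
Suppose that $J\s\rho$ and that, for each $j\in J$, we are given some $\alpha_j\le\gamma_{j+1}$ which is clear of $\gamma_j$.
The \emph{seal} of the sequence, with respect to $\langle\alpha_j\mid j\in J\rangle$, is obtained from $\bigcup_{j<\rho}F_j$ by adding the index $\gamma:=\sup_{j<\rho}\gamma_j$, with
$$C_\gamma:=\{\gamma_j\mid j<\rho\}\cup\{\alpha_j\mid j\in J\}\quad\text{and}\quad N_\gamma:=\{\alpha_j\mid j\in J\}.$$
If $J=\emptyset$, we speak of the \emph{plain seal}.
\end{defn}

Suppose that, for every limit $j<\rho$, $F_j$ is the seal of $\langle F_i\mid i<j\rangle$ with respect to $\langle\alpha_i\mid i\in J\cap j\rangle$.
Then the seal of the whole sequence is a frame. Indeed, $C_\gamma$ is a club in $\gamma$, its accumulation points are the $\gamma_j$ with $j$ a limit,
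and the immediate predecessor of $\alpha_j$ in $C_\gamma$ is $\gamma_j$.

\section{A twin principle}

\begin{defn} $\tw(\lambda)$ asserts that there is a sequence $\langle k_\beta:\beta\rightarrow\omega\mid\beta<\kappa\rangle$ with the following property.
For every club $D\s\kappa$ and every sequence of \emph{labels} $\langle (t_\beta,\ell_\beta)\mid\beta\in D\rangle$, where $t_\beta:\beta\rightarrow\lambda$ and $\ell_\beta<\lambda$,
there are $\beta<\delta$ in $D$ such that:
\begin{itemize}
\item $A(\beta,\delta):=\{\eta<\beta\mid k_\beta(\eta)=k_\delta(\eta)\}$ has size less than $\lambda$;
\item $t_\beta$ and $t_\delta$ agree on $A(\beta,\delta)$, and $\ell_\beta=\ell_\delta$.
\end{itemize}
\end{defn}

\begin{lemma}\label{preserve} $\tw(\lambda)$ is preserved by $\kappa$-closed forcing.
\end{lemma}
\begin{proof} Suppose that $r_0$ forces that $\dot D$ is a club carrying a given sequence of labels.
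Build a descending sequence $\langle r_\gamma\mid\gamma<\kappa\rangle$ such that $r_{\gamma+1}$ decides whether $\gamma\in\dot D$,
the label of $\gamma$ if so, and some element of $\dot D$ above $\gamma$.
These decisions give a club with labels in the ground model. If $\beta<\delta$ are given by $\tw(\lambda)$, then $r_{\delta+1}$ forces that they are as required.
\end{proof}

For the rest of this section, assume $\gch$. We force $\tw(\lambda)$ in two steps.

\begin{defn} Given a frame indexed by $\kappa$, call $A\s\kappa$ \emph{high} if for every $\gamma<\kappa$, some element of $A$ is clear of $\gamma$.
The frame is \emph{rich} if for every club $D\s\kappa$, every $\eta<\kappa$, and every family $\mathcal A$ of at most $\lambda$ high sets,
there is $\delta\in D$, clear of $\eta$, such that $|N_\delta\cap A|=\lambda$ for all $A\in\mathcal A$.
\end{defn}

Let $\mathbb F_\kappa$ be the set of frames of height less than $\kappa$, ordered by end-extension.
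Any frame can be lengthened by one step, and plain seals show that $\mathbb F_\kappa$ is $\kappa$-strategically closed.
As $|\mathbb F_\kappa|=\kappa$, it preserves cofinalities and $\gch$.

\begin{lemma}\label{rich} $\mathbb F_\kappa$ forces that the generic frame is rich.
\end{lemma}
\begin{proof} Let $F_0$ be a condition of height at least $\eta$, forcing that $\dot D$ is a club and that $\dot A_j$ is high for all $j<\lambda$.
We may assume that each name is listed $\lambda$ times.
Define frames $F_j$ of heights $\gamma_j$ for $j\le\lambda$, as follows.
Let $F_{j+1}\le F_j$ decide an element $\alpha_j$ of $\dot A_j$ that is clear of $\gamma_j$, as well as an element of $\dot D$ above $\gamma_j$,
and have height at least as large as both.
At a limit $j$, take the seal with respect to $\langle\alpha_i\mid i<j\rangle$.
Then $F_\lambda$ forces that $\delta:=\gamma_\lambda$ is as required.
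\end{proof}

\begin{defn}\label{defK} Let $\Gamma$ be the graph of a rich frame indexed by $\kappa$.
The poset $\mathbb K$ consists of all pairs $(a,f)$, where $a\in[\kappa]^{<\lambda}$ and $f:[a]^2\rightarrow\omega$.
We let $(a',f')\le(a,f)$ iff $a'\supseteq a$, $f'\supseteq f$, and for every $\eta\in a'\setminus a$,
the map $f'(\eta,\cdot)$ is a proper coloring of the restriction of $\Gamma$ to $a\setminus(\eta+1)$.
\end{defn}

Taking unions shows that $\mathbb K$ is $\lambda$-closed.
Bounded subgraphs of $\Gamma$ are countably chromatic, so any ordinal below $\kappa$ can be added to the first component of a condition.
Thus, a generic filter yields a function $f:[\kappa]^2\rightarrow\omega$, and we let $k_\beta(\eta):=f(\eta,\beta)$ for all $\eta<\beta<\kappa$.

\begin{lemma}\label{amalgam} Suppose that $(a,f),(a',f')\in\mathbb K$, that $R:=a\cap a'$ is an initial segment of both $a$ and $a'$, and that $f,f'$ agree on $[R]^2$.
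Then the two conditions are compatible.
If $\beta\in a\setminus R$, $\delta\in a'\setminus R$ and $\beta\in N_\delta$, then some common extension forces that $A(\beta,\delta)\s R$.
\end{lemma}
\begin{proof} We extend $f\cup f'$ to a function $f^*$ on $[a\cup a']^2$.
For $\eta\in a\setminus R$, the set $a'\setminus(\eta+1)$ is disjoint from $a$, so we may let $f^*(\eta,\cdot)$ color it properly.
Treat each $\eta\in a'\setminus R$ symmetrically. This gives a common extension.

Given $\beta$ and $\delta$, by omitting one color from each of these proper colorings,
we may ensure that $f^*(\eta,\beta)\neq f^*(\eta,\delta)$ for all $\eta\in(a\cup a')\setminus R$ below $\beta$.
The same inequality is forced for all $\eta<\beta$ outside $a\cup a'$, since $\{\beta,\delta\}$ is an edge of $\Gamma$.
\end{proof}

By Lemma~\ref{amalgam} and the $\Delta$-system lemma, $\mathbb K$ has the $\kappa$-cc. As $|\mathbb K|=\kappa$, it preserves cofinalities and $\gch$.
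To deal with consecutive cardinals, we need $\tw(\lambda)$ to survive one more forcing, of the following kind.

\begin{defn} For a regular uncountable $\theta$, a poset is \emph{$\theta$-tidy} if:
\begin{itemize}
\item it is $\aleph_1$-closed and $\theta$-strategically closed;
\item its conditions are partial functions from $\theta^+$ to $\theta$ of size less than $\theta$;
\item any two conditions whose union is a function have a greatest lower bound.
\end{itemize}
\end{defn}

Under $\gch$, a $\theta$-tidy poset has size at most $\theta^+$ and, by the $\Delta$-system lemma, has the $\theta^+$-cc.
So it preserves cofinalities and $\gch$. The Cohen poset $\add(\theta,1)$ is an example.

\begin{thm}\label{twin} If $\dot{\mathbb Q}$ is a $\mathbb K$-name for a $\lambda$-tidy poset, then $\mathbb K*\dot{\mathbb Q}$ forces $\tw(\lambda)$.
\end{thm}
\begin{proof} The iteration has the $\kappa$-cc and adds no sequences of ordinals of length less than $\lambda$.
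Suppose that some condition forces that $(\dot t_\beta,\dot\ell_\beta)$ are labels on a club.
By the chain condition, we may shrink the club to a club $D$ of the ground model.

For each $\beta\in D$, choose a descending sequence $\langle((a_{\beta,n},f_{\beta,n}),\check q_{\beta,n})\mid n<\omega\rangle$ below the given condition,
such that $\{\beta\}\cup\dom(q_{\beta,n})\s a_{\beta,n}$, and term $n+1$ decides $\dot\ell_\beta$ and $\dot t_\beta\res(a_{\beta,n}\cap\beta)$.
Let $(a_\beta,f_\beta)$ be the union of the first components, and let $\ell_\beta$ and $t_\beta:a_\beta\cap\beta\rightarrow\lambda$ be the decided values.
For $\gamma<\beta$, the \emph{trace} of $\beta$ at $\gamma$ is the tuple
$$\bigl(R,\ f_\beta\res[R]^2,\ \langle q_{\beta,n}\res R\mid n<\omega\rangle,\ t_\beta\res R,\ \ell_\beta\bigr),$$
where $R:=a_\beta\cap(\gamma+1)$ is called its \emph{root}.
For a trace $\tau$, let $B_\tau$ be the set of $\gamma<\kappa$ such that some $\beta\in D$, clear of $\gamma$, has trace $\tau$ at $\gamma$.
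Call $\tau$ \emph{large} if $B_\tau$ is cofinal in $\kappa$.

For each $\epsilon<\kappa$, at most $\lambda$ traces have their root included in $\epsilon$.
So we may fix $\eta<\kappa$ of cofinality $\lambda$ such that $\sup(B_\tau)<\eta$ for every non-large trace $\tau$ whose root is included in $\eta$.
For each large $\tau$ with root $R\s\eta$, choose by recursion a high set $A_\tau\s D$ such that:
\begin{itemize}
\item every $\beta\in A_\tau$ has trace $\tau$ at some $\gamma<\beta$;
\item the sets $a_\beta\setminus R$, for $\beta\in A_\tau$, are pairwise disjoint.
\end{itemize}
By richness, fix $\delta\in D$, clear of $\eta$, such that $|N_\delta\cap A_\tau|=\lambda$ for all these $\tau$.

Put $R:=a_\delta\cap\eta$. Since $\cf(\eta)=\lambda$, the trace of $\delta$ at $\gamma$ is one and the same $\tau$, with root $R$, for all sufficiently large $\gamma<\eta$.
All such $\gamma$ are in $B_\tau$, so $\tau$ is large.
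As $|a_\delta|<\lambda$, there is $\beta\in N_\delta\cap A_\tau$ with $a_\beta\cap a_\delta=R$.
Note that $R$ is an initial segment of $a_\beta$ and of $a_\delta$, and that $\beta,\delta\notin R$.
By Lemma~\ref{amalgam}, some $r\le(a_\beta,f_\beta),(a_\delta,f_\delta)$ forces that $A(\beta,\delta)\s R$.

For every $n<\omega$, $q_{\beta,n}\cup q_{\delta,n}$ is a function. So $r$ forces that $q_{\beta,n}$ and $q_{\delta,n}$ have a greatest lower bound,
and that these bounds form a descending sequence. Let $\dot q$ name a lower bound for that sequence.
Then $(r,\dot q)$ extends the given condition, and forces that $\dot\ell_\beta=\dot\ell_\delta$ and $\dot t_\beta\res R=\dot t_\delta\res R$.
\end{proof}

\section{Recoloring subgraphs}\label{sec3}

Throughout this section, assume $\gch$.
We shall add a graph on $\kappa$ and, for every $c:\kappa\rightarrow\lambda$, a coloring with countably many colors that separates every edge separated by $c$.

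\begin{defn} A \emph{precondition} is a pair $p=(F^p,\langle d^p_\zeta\mid\zeta\in u^p\rangle)$, where $F^p$ is a frame of height $\gamma^p<\kappa$,
$u^p\in[\kappa^+]^{\le\lambda}$, and each $d^p_\zeta$ is a tame coloring of $\gamma^p+1$.
We let $q\le p$ iff $F^q$ end-extends or equals $F^p$, $u^q\supseteq u^p$, and $d^q_\zeta\supseteq d^p_\zeta$ for all $\zeta\in u^p$.
We obtain $p\res\xi$ from $p$ by discarding the colorings with index $\ge\xi$.
\end{defn}

\begin{defn} By recursion, we define posets $\mathbb P_\xi$ for $\xi\le\kappa^+$,
and choose $\mathbb P_\xi$-names $\dot c_\xi$ for functions from $\kappa$ to $\lambda$, for $\xi<\kappa^+$.
A precondition $p$ with $u^p\s\xi$ belongs to $\mathbb P_\xi$ iff for all $\zeta\in u^p$,
every monochromatic edge $\{\alpha,\beta\}$ of $d^p_\zeta$ has a \emph{certificate},
that is, some $q\in\mathbb P_\zeta$ such that
$$p\res\zeta\le q\quad\text{and}\quad q\Vdash_{\mathbb P_\zeta}\dot c_\zeta(\alpha)=\dot c_\zeta(\beta).$$
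Put $\mathbb P:=\mathbb P_{\kappa^+}$. Its elements are called \emph{conditions}.
\end{defn}

If $p$ is a condition, then $p\res\xi\in\mathbb P_\xi$.
We also write $p^+$ for the condition obtained by lengthening $F^p$ by one step and giving the new vertex the color $(0,0)$ in each $d^p_\zeta$.

Call a descending sequence of conditions \emph{continuous} if the heights strictly increase, and the frame at each limit index is the plain seal of the earlier frames.
The \emph{limit} of a continuous sequence $\langle p_j\mid j<\rho\rangle$, where $\rho<\kappa$ is a limit ordinal, is the following precondition.
Its frame is the plain seal, its set of indices is $\bigcup_{j<\rho}u^{p_j}$,
and its colorings are the unions of the earlier ones, with $(0,0)$ assigned to the top vertex.

\begin{lemma}\label{basic} Let $\xi\le\xi'\le\kappa^+$.
\begin{enumerate}
\item Suppose that $p\in\mathbb P_{\xi'}$, $q\in\mathbb P_\xi$ and $q\le p\res\xi$.
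Obtain $r$ by adding to $q$, for each $\zeta\in u^p\setminus\xi$, a clean extension of $d^p_\zeta$ to $\gamma^q+1$.
Then $r\in\mathbb P_{\xi'}$ and $r\le p,q$. In particular, $\mathbb P_\xi$ is a complete suborder of $\mathbb P_{\xi'}$.
\item The limit of a continuous sequence in $\mathbb P_\xi$ is a lower bound for it in $\mathbb P_\xi$.
\item For all $\gamma<\kappa$ and $\zeta<\xi$, the set of $p$ with $\gamma^p\ge\gamma$ and $\zeta\in u^p$ is dense in $\mathbb P_\xi$.
\item $\mathbb P$ is isomorphic to a $\kappa$-tidy poset.
\end{enumerate}
\end{lemma}
\begin{proof} A certificate for an edge of $d^p_\zeta$ remains a certificate in any precondition $r$ with $r\res\zeta\le p\res\zeta$.
This gives (1) and (2), since no new monochromatic edges arise there. The clean extensions in (1) exist by Lemma~\ref{extension}.

(3) Increase the height using the operation $p\mapsto p^+$ and limits. Then, if $\zeta$ is not yet an index, add a tame proper coloring with index $\zeta$.

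(4) Strategic closure follows from (2).
In a descending $\omega$-sequence, either the heights are eventually constant, and the union of a tail is a lower bound, or there is a continuous subsequence.
Identify $p$ with the function that sends $0$ to $F^p$ and $1+\zeta$ to $d^p_\zeta$, coding these objects by ordinals below $\kappa$.
If the union of two such functions is a function, then it represents a precondition whose monochromatic edges all have certificates.
This condition is the greatest lower bound of the two.
\end{proof}

Thus $\mathbb P$ has the $\kappa^+$-cc and is the union of the complete suborders $\mathbb P_\xi$ $(\xi<\kappa^+)$, each of size $\kappa$.
As $2^\kappa=\kappa^+$, the usual bookkeeping lets us choose the names so that
every function from $\kappa$ to $\lambda$ in the extension by $\mathbb P$ is the interpretation $c_\xi$ of some $\dot c_\xi$. We fix such a choice.

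The main task is to show that no $c_\xi$ is a proper coloring of the generic graph.
Fix $\pi<\kappa^+$. Until the end of Lemma~\ref{edge}, all conditions are taken from $\mathbb P_\pi$.

\begin{defn} A \emph{pair} is some $(p,g)$ with $p\in\mathbb P_\pi$ and $g:u^p\rightarrow\omega$.
It is \emph{extended} by $(p',g')$ if $p'\le p$ and $g'\supseteq g$.
A \emph{type over} a set $v\in[\pi]^{\le\lambda}$ is a function $t:v\cup\{\pi\}\rightarrow\lambda$. It is \emph{small} if $|v|<\lambda$.
\begin{enumerate}
\item $(p,g)$ \emph{admits} $t$ if there are $q\le p$ and $x\le\gamma^q$, clear of $\gamma^p$, such that
\begin{itemize}
\item $d^q_\xi(x)=(0,g(\xi))$ for all $\xi\in u^p$;
\item $q\Vdash\dot c_\xi(x)=t(\xi)$ for all $\xi\in\dom(t)$.
\end{itemize}
\item $(p,g)$ \emph{sustains} $t$ if every extension of $(p,g)$ admits $t$.
\item A small type $\bar t$ is \emph{available} for $(p,g)$ if some pair $(\bar p,\bar g)$ with $p\le\bar p$ sustains $\bar t$,
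and $\bar t$ is a type over $\{\xi\in u^{\bar p}\mid \bar g(\xi)=g(\xi)\}$.
\item $(p,g)$ is \emph{good} if every type over $u^p$ that it admits extends a type that is available for it.
\end{enumerate}
\end{defn}

Note that if $(p,g)$ admits $t$, then it admits every type included in $t$.
Note also that both sustaining $t$ and not admitting $t$ pass to extensions of a pair.
Say that a pair \emph{settles} $t$ if it does one of the two. By definition, every pair has an extension that settles $t$.
So, by Lemma~\ref{basic}(2), every pair has an extension that settles $\lambda$ many given types.

\begin{lemma}\label{good} Assume $\tw(\lambda)$. For every condition $p_0$, there is a good pair $(p,g)$ with $p\le p_0$.
\end{lemma}
\begin{proof} Let $\langle k_\beta\mid\beta<\kappa\rangle$ witness $\tw(\lambda)$, and set $k_\beta(\eta):=0$ for $\eta\ge\beta$.
Fix an injection $\iota:\pi\rightarrow\kappa$.
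We build a continuous sequence $\langle p_\beta\mid\beta<\kappa\rangle$, taking limits at limit stages, and write $u_\beta$ for $u^{p_\beta}$.
Along the way, we define functions $g_\beta:u_{\beta+1}\rightarrow\omega$ and $b:\bigcup_{\beta<\kappa}u_\beta\rightarrow\omega$. Let $b$ vanish on $u_0$.

Given $p_\beta$ and $b\res u_\beta$, put
$$g_\beta(\xi):=b(\xi)+1+k_\beta(\iota(\xi))\quad\text{for all }\xi\in u_\beta.$$
There are at most $\lambda$ small types over subsets of $u_\beta$.
Let $(p_{\beta+1},g_\beta)$ be an extension of $(p_\beta^+,g_\beta\res u_\beta)$ that settles all of them.
Then let $b(\xi):=g_\beta(\xi)$ for all $\xi\in u_{\beta+1}\setminus u_\beta$.

Towards a contradiction, suppose that none of the pairs $(p_{\beta+1},g_\beta)$ is good,
and for each $\beta$, fix a type $t_\beta$ over $u_{\beta+1}$ that witnesses this.
Let $D$ be a club of ordinals $\beta$ such that $\iota[u_\beta]\s\beta$.
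Label each $\beta\in D$ by $(t_\beta',t_\beta(\pi))$, where $t'_\beta(\iota(\xi)):=t_\beta(\xi)$ for $\xi\in u_\beta$, and $t'_\beta$ vanishes elsewhere.
Let $\beta<\delta$ in $D$ be given by $\tw(\lambda)$, and put
$$v:=\{\xi\in u_{\beta+1}\mid g_\beta(\xi)=g_\delta(\xi)\}.$$

$\br$ If $\xi\in u_{\beta+1}\setminus u_\beta$, then $g_\delta(\xi)>b(\xi)=g_\beta(\xi)$, so $\xi\notin v$.

$\br$ If $\xi\in u_\beta$, then $\xi\in v$ iff $\iota(\xi)\in A(\beta,\delta)$.

It follows that $v\s u_\beta$, that $|v|<\lambda$, and that $\bar t:=t_\beta\res(v\cup\{\pi\})$ is included in $t_\delta$.
The pair $(p_{\beta+1},g_\beta)$ admits and settles $\bar t$, so it sustains $\bar t$.
Hence $\bar t$ is available for $(p_{\delta+1},g_\delta)$, contradicting the choice of $t_\delta$.
\end{proof}

The next lemma is where the neighbors are laid out in advance.

\begin{lemma}\label{edge} Assume $\diamondsuit(\lambda)$. If $(p,g)$ is good, then some $q\le p$ forces that an edge of $F^q$ is monochromatic for $\dot c_\pi$.
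\end{lemma}
\begin{proof} Write $u:=u^p$. Fix an injection $h:u\cup\{\pi\}\rightarrow\lambda$, and for $j\le\lambda$, let $w_j:=\{\xi\in u\mid h(\xi)<j\}$.
By $\diamondsuit(\lambda)$, there are types $t_j$ over $w_j$, for $j<\lambda$, such that every type over $u$ extends $t_j$ for cofinally many $j$.
Let $J$ be the set of $j<\lambda$ such that $t_j$ extends a type that is available for $(p,g)$.
Finally, let $m(\xi):=g(\xi)+1$ for $\xi\in u$, and $m(\xi):=0$ for $\xi\in\pi\setminus u$.

\begin{claim} There are conditions $p^s_j$ for $s\in{}^u\lambda$ and $j\le\lambda$, and ordinals $\alpha_j$ for $j\in J$, such that the following hold.
Here $u^s_j$ and $d^s_{j,\xi}$ denote the index set and the colorings of $p^s_j$.
\begin{itemize}
\item[(a)] $\langle p^s_j\mid j\le\lambda\rangle$ is descending, with strictly increasing heights, and $p^s_0=p$.
\item[(b)] For every $\xi\le\pi$, $p^s_j\res\xi$ depends only on $s\res(w_j\cap\xi)$. In particular, the frame $F_j$ of $p^s_j$ and its height $\gamma_j$ do not depend on $s$.
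\item[(c)] If $j$ is a limit, then $F_j$ is the seal with respect to $\langle\alpha_i\mid i\in J\cap j\rangle$, $u^s_j=\bigcup_{i<j}u^s_i$,
and $\gamma_j$ lies on no monochromatic edge of any $d^s_{j,\xi}$.
\end{itemize}
Moreover, for every $j\in J$:
\begin{itemize}
\item[(d)] $\alpha_j\le\gamma_{j+1}$ is clear of $\gamma_j$, and $d^s_{j+1,\xi}(\alpha_j)$ is in column $0$ for all $\xi\in u^s_j$.
\item[(e)] If $\xi\in u$ and $d^s_{j+1,\xi}(\alpha_j)=(0,g(\xi))$, then $p^s_{j+1}\res\xi\Vdash\dot c_\xi(\alpha_j)=s(\xi)$.
\item[(f)] If $t_j\res w_j\s s$, then $p^s_{j+1}\Vdash\dot c_\pi(\alpha_j)=t_j(\pi)$.
\end{itemize}
\end{claim}
\begin{proof} The construction is by recursion on $j$, and there are three cases.

\underline{Case 1.} If $j\in\lambda\setminus J$, then let $p^s_{j+1}:=(p^s_j)^+$.

\underline{Case 2.} Suppose that $j\in J$. Fix an available type $\bar t\s t_j$, and a pair $(\bar p,\bar g)$ witnessing its availability.
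By (b), the condition $r:=p^s_j$ is the same for all $s\supseteq t_j\res w_j$.
Extend $\bar g$ to $g':u^r\rightarrow\omega$ by using $m$ outside $u^{\bar p}$. Then $(r,g')$ extends $(\bar p,\bar g)$, so it admits $\bar t$.
Let $q\le r$ and $\alpha_j$ witness this. Note that
\begin{equation}\tag{$*$}\label{star}
\{\xi\in u\mid g'(\xi)=g(\xi)\}=\dom(\bar t)\setminus\{\pi\}\s w_j.
\end{equation}
By Lemma~\ref{extension}(2), for every $\xi<\pi$ and every tame coloring $d$ of $\gamma_j+1$,
we may fix a clean extension $\Psi_\xi(d)$ of $d$ to $\gamma^q+1$, in the frame $F^q$, that sends $\alpha_j$ to $(0,m(\xi))$.

For $s\in{}^u\lambda$, let $\Delta(s)$ be the least $\xi\in w_j$ with $s(\xi)\neq t_j(\xi)$, or $\pi$ if there is none.
By (b), $q\res\Delta(s)\le r\res\Delta(s)=p^s_j\res\Delta(s)$.
Obtain $p^s_{j+1}$ by adding to $q\res\Delta(s)$ the colorings $\Psi_\xi(d^s_{j,\xi})$ for all $\xi\in u^s_j\setminus\Delta(s)$.
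By Lemma~\ref{basic}(1), this is a condition below $p^s_j$.

Clause~(b) is maintained, because $\min\{\Delta(s),\xi\}$ and $p^s_j\res\xi$ depend only on $s\res(w_j\cap\xi)$.
Clause~(d) is evident, and (f) holds because there $p^s_{j+1}=q$.
For (e), suppose that $\xi\in u$ and $d^s_{j+1,\xi}(\alpha_j)=(0,g(\xi))$.
Since $m(\xi)\neq g(\xi)$, we have $\xi<\Delta(s)$, and hence $g'(\xi)=g(\xi)$.
By \eqref{star}, $\xi\in\dom(\bar t)\cap w_j$, so $q$ forces that $\dot c_\xi(\alpha_j)=t_j(\xi)=s(\xi)$.
As $\dot c_\xi$ is a $\mathbb P_\xi$-name, this is already forced by $q\res\xi=p^s_{j+1}\res\xi$.

\underline{Case 3.} Suppose that $j\le\lambda$ is a limit. Let $F_j$ and $u^s_j$ be as dictated by (c).
Given $\xi\in u^s_j$, fix $i<j$ with $\xi\in u^s_i$, and let $d$ be the union of the colorings with index $\xi$ defined so far for $s$.
By Lemma~\ref{trace}, $d$ maps $N_{\gamma_j}\cap(\gamma_i+1)$ into finitely many columns, and by (d), it maps the rest of $N_{\gamma_j}$ into column $0$.
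Extend $d$ to $d^s_{j,\xi}$ by sending $\gamma_j$ to $(n,0)$, where $n$ is the least column missed by $d[N_{\gamma_j}]$.
This coloring is tame and has no new monochromatic edges, so $p^s_j$ is a condition.
Clause~(b) is maintained, since the colorings with index below any given $\xi$ were computed from $\langle p^s_i\res\xi\mid i<j\rangle$ alone.
\end{proof}

Put $\delta:=\gamma_\lambda$, so that $N_\delta=\{\alpha_j\mid j\in J\}$.
Let $\hat p^s$ be the precondition obtained from $p^s_\lambda$ by changing the color of $\delta$ to $(0,g(\xi))$ at each index $\xi\in u$.
Then $\hat p^s\le p^s_j$ for all $j<\lambda$, and $\hat p^s\res\xi$ depends only on $s\res(u\cap\xi)$.
There is no reason for $\hat p^s$ to be a condition, but we can now choose $s$ so as to repair this.

\begin{claim} There are $s\in{}^u\lambda$ and a condition $q\le\hat p^s$ such that $q\Vdash\dot c_\xi(\delta)=s(\xi)$ for all $\xi\in u$.
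\end{claim}
\begin{proof} Let $\langle\xi_i\mid i\le\rho\rangle$ be the increasing enumeration of $u\cup\{\pi\}$.
By recursion on $i\le\rho$, we determine $s\res(u\cap\xi_i)$ and a condition $q_i\in\mathbb P_{\xi_i}$ with $q_i\le\hat p^s\res\xi_i$,
in such a way that the sequence of the $q_i$ is continuous.
Start with $q_0:=\hat p^s\res\xi_0$, which equals $p^s_\lambda\res\xi_0$. Now let $i>0$.

$\br$ If $i=l+1$, put $\xi':=\xi_l$. Pick $q'\le q_l^+$ in $\mathbb P_{\xi'}$ that decides $\dot c_{\xi'}(\delta)$, and let $s(\xi')$ be the decided value.

$\br$ If $i$ is a limit, put $\xi':=\sup_{l<i}\xi_l$, and let $q'$ be the limit of $\langle q_l\mid l<i\rangle$.

In both cases, $s\res(u\cap\xi_i)$ is now known, $q'\in\mathbb P_{\xi'}$, and $q'\le\hat p^s\res\xi'$.
Obtain $q_i$ by adding to $q'$ clean extensions of the colorings of $\hat p^s$ with indices in $[\xi',\xi_i)$.
Then $q_i\le\hat p^s\res\xi_i$. We must find a certificate for each monochromatic edge of an added coloring, say the one with index $\zeta$.

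If the edge lies below $\delta$, then it is monochromatic for $d^s_{j,\zeta}$ for some $j<\lambda$, and the certificate from $p^s_j$ works.
Otherwise, the edge is $\{\alpha_j,\delta\}$ for some $j\in J$. By (c), $\zeta\in u$, so $i$ is a successor and $\zeta=\xi'$.
The color of $\alpha_j$ is then $(0,g(\zeta))$. As $q'\le p^s_{j+1}\res\zeta$, Clause~(e) shows that $q'$ forces $\dot c_\zeta(\alpha_j)=s(\zeta)=\dot c_\zeta(\delta)$.
So $q'$ is a certificate.

Finally, let $q:=q_\rho$.
\end{proof}

Fix such $s$ and $q$. By extending $q$, assume that it forces $\dot c_\pi(\delta)=\ell$ for some $\ell<\lambda$, and let $t:=s\cup\{(\pi,\ell)\}$.
Since $\delta$ is clear of $\gamma_0=\gamma^p$, $q$ and $\delta$ witness that $(p,g)$ admits $t$.
As $(p,g)$ is good, $t$ extends an available type $\bar t$.
Pick $j<\lambda$ such that $t_j\s t$ and $\dom(\bar t)\s w_j\cup\{\pi\}$. Then $\bar t\s t_j$, so $j\in J$.
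By (f), $q$ forces that $\dot c_\pi(\alpha_j)=\ell$. Thus $q$ forces that the edge $\{\alpha_j,\delta\}$ is monochromatic for $\dot c_\pi$.
\end{proof}

\begin{thm}\label{local} Suppose that $\gch$, $\diamondsuit(\lambda)$ and $\tw(\lambda)$ hold.
Then $\mathbb P$ forces that the graph $G$ of the generic frame has size $\kappa$ and satisfies $S(G)=\{\kappa\}$.
\end{thm}
\begin{proof} Work in the extension. By Lemma~\ref{basic}(3), the vertex set of $G$ is $\kappa$,
and for every $\xi<\kappa^+$, the generic filter yields a total function $d_\xi:\kappa\rightarrow\omega\times\omega$.
By Lemmas \ref{good} and \ref{edge}, for every $\pi<\kappa^+$, a dense set of conditions in $\mathbb P_\pi$ forces that $c_\pi$ has a monochromatic edge.
Every function from $\kappa$ to $\lambda$ is some $c_\pi$, so $\chr(G)=\kappa$.

Next, let $H$ be a subgraph of $G$ with $\chr(H)\le\lambda$, and fix $\xi$ such that $c_\xi$ colors $H$ properly.
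Any edge that is monochromatic for $d_\xi$ has a certificate in the generic filter, so it is monochromatic for $c_\xi$.
Therefore $d_\xi$ colors $H$ properly, and $\chr(H)\le\aleph_0$.
\end{proof}

\section{Proof of the Main Theorem}

The diamond principles that we need are supplied by the following.

\begin{fact}\label{diamond} Let $\theta$ be a regular uncountable cardinal.
\begin{enumerate}
\item $\add(\theta,1)$ forces $\diamondsuit(\theta)$.
\item \textup{(Gregory, \cite[Lemma~2.1]{Greg})} If $\theta^{<\theta}=\theta$ and $2^\theta=\theta^+$, then $\diamondsuit(\theta^+)$ holds.
\end{enumerate}
\end{fact}

\begin{remark} For a single regular uncountable $\lambda$, the proof is already complete, and a set forcing suffices.
Over any model of $\gch$, force with $\mathbb F_{\lambda^+}$, then $\mathbb K$, then $\add(\lambda,1)$, and then $\mathbb P$.
By Lemma~\ref{rich} and Theorems \ref{twin} and \ref{local}, this preserves cofinalities and $\gch$, and adds a graph of size $\lambda^+$ with $S(G)=\{\lambda^+\}$.
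\end{remark}

\begin{proof}[Proof of the Main Theorem] For $\lambda=\aleph_0$, the complete graph on $\aleph_1$ will do.
For the other cases, start with a model of $\mathrm V=\mathrm L$ that has no inaccessible cardinals.
We force with a class-length iteration, with full supports at set-length limits, that has a stage for each regular uncountable cardinal $\lambda$.
Let $\mathbb R_\lambda$ denote the iteration of the stages below $\lambda$. At stage $\lambda$, we force with
$$\mathbb F_{\lambda^+}*\dot{\mathbb K}*\dot{\mathbb Q}_\lambda.$$
Here $\mathbb K$ is defined from the generic frame of $\mathbb F_{\lambda^+}$.
If $\lambda=\theta^+$ for a regular uncountable $\theta$, then $\mathbb Q_\lambda$ is the poset $\mathbb P$ of Section~\ref{sec3}, defined for $\theta$ in place of $\lambda$.
Otherwise, $\mathbb Q_\lambda$ is $\add(\lambda,1)$. In both cases, $\mathbb Q_\lambda$ is $\lambda$-tidy up to isomorphism.

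Over a model of $\gch$, stage $\lambda$ is $\lambda$-strategically closed, has a dense subset of size $\lambda^+$, and preserves cofinalities and $\gch$.
So every segment of the iteration that starts at $\lambda$ is forced to be $\lambda$-strategically closed.

By induction on $\lambda$, $\mathbb R_\lambda$ preserves cofinalities and $\gch$, and has size at most $\lambda$ up to equivalence of names.
Only the case $\lambda=\nu^+$ with $\nu$ singular needs an argument.
Here $\mathbb R_\lambda$ is an inverse limit of size at most $2^\nu=\lambda$,
and every new sequence of ordinals of length less than $\nu$ appears already in the extension by $\mathbb R_\theta$ for some regular $\theta<\nu$.
So no cofinality is changed to a value below $\nu$, and then all cofinalities are preserved, by the size of $\mathbb R_\lambda$.
For the same reason, in the extension, $\gch$ holds below $\nu$ and $2^\nu=\nu^{\cf(\nu)}=\nu^+$. Above $\nu$, $\gch$ follows by counting names.
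As usual for an iteration whose tails are increasingly strategically closed, the full extension satisfies $\zfc$,
and each of its subsets of a cardinal $\theta$ lies in the extension by $\mathbb R_{\theta^+}$.
Hence it satisfies $\gch$ and has the same cofinalities as the ground model.

Now fix a regular uncountable $\lambda$, and put $\kappa:=\lambda^+$.
After stage $\lambda$, $\tw(\lambda)$ holds by Lemma~\ref{rich} and Theorem~\ref{twin}, and $\diamondsuit(\lambda)$ holds by Fact~\ref{diamond}.
The first factor of stage $\kappa$ adds no subsets of $\kappa$, and the second is $\kappa$-closed.
So, by Lemma~\ref{preserve}, both principles still hold when we come to force with $\mathbb Q_\kappa$.
By Theorem~\ref{local}, $\mathbb Q_\kappa$ adds a graph $G$ on $\kappa$ with $S(G)=\{\kappa\}$.
The later stages add no subsets of $\kappa$, and hence no new subgraphs or colorings of $G$. So $S(G)=\{\kappa\}$ in the final model.
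\end{proof}

\begin{proof}[Proof of the Corollary] Clause~(1) is the case $\lambda=\aleph_1$.
For Clause~(2), let $G$ be the disjoint union of graphs $G_\theta$ with $S(G_\theta)=\{\theta\}$, for $\theta\in X$.
The chromatic number of a subgraph $H$ of $G$ is the supremum of the numbers $\chr(H\cap G_\theta)$, each of which is either countable or equal to $\theta$.
So, if it is uncountable, then it is $\sup(Y)$ for some nonempty $Y\s X$. Conversely, $\bigcup_{\theta\in Y}G_\theta$ has chromatic number $\sup(Y)$.
\end{proof}

\end{document}
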